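\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\atrs}{\mathbf{ATR_0^{\operatorname{set}}}}
\newcommand{\prs}{\mathbf{PRS\omega}}
\newcommand{\rca}{\mathbf{RCA_0}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bh}{\operatorname{BH}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\lef}{<^{\operatorname{fin}}}
\newcommand{\leqf}{\leq^{\operatorname{fin}}}
\newcommand{\kb}{<_{\operatorname{KB}}}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\res}{{\restriction}}
\newcommand{\bt}{\overline\vartheta}

\title[Bachmann-Howard Fixed Points and Leftmost Branches]{Bachmann-Howard Fixed Points\\ and Leftmost Branches}
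\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anton Freund has associated a linear order $\bh(T)$ with each dilator~$T$, and has proved that the well-foundedness of all these orders is equivalent to $\Pi^1_1$-comprehension. His proof depends on an ordinal analysis of Kripke-Platek set theory. We give a short and self-contained proof of the equivalence, which involves neither proof theory nor admissible sets. The main step turns an ill-founded tree without a leftmost branch into a dilator, in such a way that the tree embeds into every Bachmann-Howard fixed point of that dilator.
\end{abstract}

\maketitle

\section{Introduction: Comprehension without ordinal analysis}

Several set existence axioms of reverse mathematics (see~\cite{simpson09}) can be restated as assertions that some construction on linear orders preserves well-foundedness. The prototype is Girard's~\cite{girard87} characterization of arithmetical comprehension by the map $X\mapsto\omega^X$. For $\Pi^1_1$-comprehension the input of the construction is of higher type. It is a dilator, that is, a uniform transformation $X\mapsto T_X$ of well-orders. Freund calls an order $X$ a Bachmann-Howard fixed point of $T$ if there is a function $\vartheta:T_X\to X$ that is monotone up to a side condition. In~\cite{freund-categorical} he builds a particular fixed point $\bh(T)$ as a direct limit. The definitions are given in Sections~\ref{sect:prelim} and~\ref{sect:construction}. Our subject is the following result, in which $\atrs$ denotes Simpson's set theory for arithmetical transfinite recursion.

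\begin{theorem}[Freund]\label{thm:main}
Over $\atrs$, each of the following statements implies the other two:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-comprehension holds.
\item If $T$ is a dilator, then $\bh(T)$ is well-founded.
\item If $T$ is a dilator, then some Bachmann-Howard fixed point of $T$ is well-founded.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is the main result of~\cite{freund-categorical}. That paper shows that (ii) is equivalent to~(iii), and it takes the equivalence of (i) and (iii) from~\cite{freund-equivalence}. Most of the difficulty lies in the step from (iii) to~(i). In~\cite{freund-equivalence} this step requires a functorial version of the constructible hierarchy, search trees for admissible sets, an ordinal notation system on top of these trees, and finally cut elimination and collapsing for infinite proofs in Kripke-Platek set theory. To our knowledge, no proof without ordinal analysis has appeared since. The extension to iterated comprehension by Freund and Rathjen~\cite{FR-iterated} follows the same strategy, and the characterizations of $\Pi^1_1$-comprehension in~\cite{AFW,APW} are obtained by reduction to Freund's theorem.

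In this paper we prove all of Theorem~\ref{thm:main} from the definitions. The only result that we quote is the normal form of $\Pi^1_1$-formulas in terms of trees. Axiom beta, which is part of $\atrs$, will not be used. We do not discuss the later refinement~\cite{freund-computable} of the theorem to the base theory~$\rca$.

The main new argument leads from (iii) to~(i), and it runs as follows. To obtain $\Pi^1_1$-comprehension it is enough to find a leftmost branch in any ill-founded tree $S\subseteq\omega^{<\omega}$. Let $D_X$ be the tree of finite attempts to build a branch of $S$ and, at the same time, to embed the part of $S$ to the left of this branch into~$X$. All trees carry the Kleene-Brouwer order. If $X$ is a well-order, a successful attempt produces a leftmost branch. So if there is no such branch, then $D$ is a dilator, and (iii) gives a well-order $X$ with a collapse $\vartheta:D_X\to X$. Now we send each node $s\in S$ to the collapse of the attempt that consists of $s$ and of the values already assigned to certain nodes on its left. The side condition on $\vartheta$ turns out to be just the induction hypothesis in a proof that this map is monotone. Hence $S$ embeds into $X$, which is absurd.

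We also shorten the verification that $\bh(T)$ is a minimal Bachmann-Howard fixed point. In~\cite{freund-categorical} there are separate arguments for the linearity of the approximating orders, for a subterm property, for the monotonicity of the connecting maps, for the passage to the limit and for minimality. Here we write down one fixed point by an explicit formula. A single induction then locates $\bh(T)$ inside an arbitrary fixed point, from which it inherits the required properties.

Several ingredients are due to others. The equivalence of $\Pi^1_1$-comprehension with the existence of leftmost branches was shown by Marcone~\cite{marcone96}. Trees of partial embeddings go back to Shoenfield's absoluteness theorem, and they yield dilators in Normann's proof that the notion of dilator is $\Pi^1_2$-complete (see~\cite[Annex~8.E]{girard-part2}). The closest precedents for our reversal are in work of Freund and Rathjen~\cite{FR-derivatives} and of Freund~\cite{freund-single}, who derive forms of $\Pi^1_1$-induction by embedding trees into fixed points of normal dilators. Our explicit fixed point combines a construction of Aczel~\cite{aczel} with the idea behind~\cite[Theorem~4.2]{FR-iterated}, where a Bachmann-Howard collapse for $T$ is obtained from a so-called $1$-fixed point of $X\mapsto\omega^{T_X}$. The proof of (ii) from~(i) is the usual argument with the well-founded part of a notation system, for which we claim no novelty (compare the well-ordering proofs in~\cite{FR-iterated} and~\cite[Lemma~17]{APW}).

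\section{Preliminaries: Dilators and their fixed points}\label{sect:prelim}

This section collects the notions from~\cite{freund-categorical} that we need, together with some immediate consequences. It ends with a description of the base theory.

An embedding is a strictly increasing function between linear orders. We write $f[a]$ for the image of a set $a$ under a function $f$. For a sequence $s$ we denote the length by $\len(s)$, the entries by $s(0),s(1),\dots$ and the initial segment of length $i$ by~$s\res i$. Girard's dilators~\cite{girard-pi2} will be used in Freund's formulation:

\begin{definition}\label{def:dilator}
A prae-dilator is a functor $T$ from the category of linear orders and embeddings to itself, together with a finite set $\supp(\sigma)\subseteq X$ for each order $X$ and each $\sigma\in T_X$, such that
\begin{enumerate}[label=(\roman*)]
\item $\supp(T_f(\sigma))=f[\supp(\sigma)]$ holds for every embedding $f:X\to Y$,
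\item $\sigma$ lies in the range of $T_\iota$ for the inclusion $\iota:\supp(\sigma)\hookrightarrow X$.
\end{enumerate}
A dilator is a prae-dilator that maps well-orders to well-orders.
\end{definition}

For $A\subseteq Y$ we put $T_Y[A]=\{\sigma\in T_Y\,|\,\supp(\sigma)\subseteq A\}$. Every embedding $f:X\to Y$ satisfies
\begin{equation}\label{eq:range}
\rng(T_f)=T_Y[\rng(f)].
\end{equation}
Here $\subseteq$ holds by~(i). The converse holds by~(ii), as the inclusion of a subset of $\rng(f)$ into $Y$ factors through~$f$. In particular, the suborder $T_Y[A]$ of $T_Y$ is isomorphic to~$T_A$.

Given a finite subset $a$ and an element $y$ of some order, we write $a\lef y$ if $x<y$ holds for all $x\in a$. We write $y\leqf a$ if $y\leq x$ holds for some $x\in a$.

\begin{definition}\label{def:collapse}
Let $T$ be a prae-dilator. A linear order $Y$ is a Bachmann-Howard fixed point of $T$ if it admits a Bachmann-Howard collapse. This is a function $\vartheta:T_Y\to Y$ such that, for all $\sigma,\tau\in T_Y$,
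\begin{enumerate}[label=(C\arabic*)]
\item $\sigma<\tau$ and $\supp(\sigma)\lef\vartheta(\tau)$ imply $\vartheta(\sigma)<\vartheta(\tau)$,
\item $\supp(\sigma)\lef\vartheta(\sigma)$.
\end{enumerate}
\end{definition}

These conditions determine how values of $\vartheta$ compare:

\begin{lemma}\label{lem:compare}
Any Bachmann-Howard collapse $\vartheta$ is injective, and $\vartheta(\sigma)<\vartheta(\tau)$ is equivalent to
\begin{equation}\label{eq:compare}
\big(\sigma<\tau\text{ and }\supp(\sigma)\lef\vartheta(\tau)\big)\quad\text{or}\quad\big(\tau<\sigma\text{ and }\vartheta(\sigma)\leqf\supp(\tau)\big).
\end{equation}
\end{lemma}
\begin{proof}
The two alternatives imply $\vartheta(\sigma)<\vartheta(\tau)$ by (C1) and (C2), respectively. Since $y\leqf a$ is the negation of $a\lef y$, any distinct $\sigma$ and $\tau$ satisfy either \eqref{eq:compare} or the same statement with $\sigma$ and $\tau$ interchanged. In the second case we get $\vartheta(\tau)<\vartheta(\sigma)$. This gives injectivity as well as the remaining implication.
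\end{proof}

A collapse $\vartheta:T_Y\to Y$ generates a suborder $Y_\omega\subseteq Y$ in stages, namely by
\begin{equation*}
Y_0=\emptyset,\qquad Y_{n+1}=\{\vartheta(\sigma)\,|\,\sigma\in T_Y[Y_n]\},\qquad Y_\omega=\textstyle\bigcup_{n\in\omega}Y_n.
\end{equation*}
Inductively we have $Y_n\subseteq Y_{n+1}$. As supports are finite, $\vartheta$ maps $T_Y[Y_\omega]\cong T_{Y_\omega}$ into~$Y_\omega$. Thus $Y_\omega$ is again a Bachmann-Howard fixed point. The \emph{height} of $y\in Y_\omega$ is the least $n$ with $y\in Y_n$. Since $\vartheta$ is injective, $\vartheta(\sigma)\in Y_{n+1}$ implies $\supp(\sigma)\subseteq Y_n$. So for $\vartheta(\sigma)\in Y_\omega$, the elements of $\supp(\sigma)$ lie in $Y_\omega$ and have smaller height than~$\vartheta(\sigma)$.

We adopt the formal setting of~\cite[Section~2]{freund-categorical}. There $\atrs$ consists of primitive recursive set theory $\prs$ (see~\cite{rathjen92}), axiom beta, and the axiom that all sets are countable. We argue in $\prs$ with countability. All our recursions are primitive recursive, and all inductions concern primitive recursive properties with set parameters. By countability, a linear order is well-founded precisely if it has no infinite descending sequence.

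Prae-dilators are given by primitive recursive set functions with a set parameter, so that statements (ii) and (iii) of Theorem~\ref{thm:main} are schemata. One can express each by a single sentence, using a family that contains an isomorphic copy of every prae-dilator~\cite[Section~2]{freund-computable}. Our proof covers this reading too. Indeed, natural isomorphisms preserve supports by~\eqref{eq:range}, so that isomorphic prae-dilators have the same Bachmann-Howard fixed points.

\section{The minimal fixed point}\label{sect:construction}

Fix a prae-dilator $T$. We first exhibit some Bachmann-Howard fixed point of~$T$, with no concern for well-foundedness. Afterwards we use it to analyse $\bh(T)$.

For a linear order $L$, let $\omega^L$ be the set of finite weakly descending sequences in~$L$. It is ordered lexicographically, with proper initial segments counting as smaller. Given $\alpha\in\omega^L$ and $\sigma\in L$, we form $\alpha+\omega^\sigma\in\omega^L$ by deleting the entries of $\alpha$ that are smaller than $\sigma$ and then appending~$\sigma$.

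\begin{lemma}\label{lem:sum}
For $\alpha,\beta\in\omega^L$ and $\sigma,\tau\in L$ the following holds:
\begin{enumerate}[label=(\alph*)]
\item We have $\alpha<\alpha+\omega^\sigma$.
\item If $\sigma<\tau$ and $\alpha<\beta+\omega^\tau$, then $\alpha+\omega^\sigma<\beta+\omega^\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Either $\alpha$ is properly extended, or the first deleted entry is replaced by the larger element~$\sigma$.

(b) All entries of $\gamma=\beta+\omega^\tau$ are larger than $\sigma$. Due to $\alpha<\gamma$ there is an $i<\len(\gamma)$ with $\alpha\res i=\gamma\res i$ and either $\len(\alpha)=i$ or $\alpha(i)<\gamma(i)$. So $\alpha+\omega^\sigma$ begins with $\gamma\res i$. Its next entry is $\sigma$ or $\alpha(i)$, and hence smaller than~$\gamma(i)$.
\end{proof}

The two parts of the lemma correspond to the two conditions on a collapse:

\begin{proposition}\label{prop:exists}
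Every prae-dilator $T$ has a Bachmann-Howard fixed point.
\end{proposition}
\begin{proof}
Consider the functor with $E_X=\omega^{T_X}$, where $E_f$ applies $T_f$ to each entry. Following Aczel, put $Z_0=\emptyset$ and $Z_{n+1}=E_{Z_n}$, and define embeddings $k_n:Z_n\to Z_{n+1}$ by $k_0=\emptyset$ and $k_{n+1}=E_{k_n}$. Let $Z$ be the direct limit, with embeddings $j_n:Z_n\to Z$. The maps $E_{j_n}:Z_{n+1}\to E_Z$ satisfy $E_{j_{n+1}}\circ k_{n+1}=E_{j_n}$, so that they induce an embedding
\begin{equation*}
c:Z\to\omega^{T_Z}.
\end{equation*}
It is surjective by \eqref{eq:range}, since the supports of finitely many elements of $T_Z$ are contained in the range of a single~$j_n$.

For $\sigma\in T_Z$, let $\sigma^*$ be the maximum of the finite set $\{\langle\rangle\}\cup c[\supp(\sigma)]$. We define $\vartheta:T_Z\to Z$ by
\begin{equation*}
c(\vartheta(\sigma))=\sigma^*+\omega^\sigma.
\end{equation*}
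Then (C2) holds by part~(a) of Lemma~\ref{lem:sum}. From $\supp(\sigma)\lef\vartheta(\tau)$ we get $\sigma^*<\tau^*+\omega^\tau$, so that (C1) holds by part~(b).
\end{proof}

We now recall Freund's order, combining Definitions~3.1, 3.3, 3.8 and~4.1 of~\cite{freund-categorical}. A bar distinguishes formal terms from values of a collapse.

\begin{definition}\label{def:bh}
The order $\bh(T)$ is the direct limit of the following orders $X_n$ and maps $\iota_n:X_n\to X_{n+1}$. Both $X_0$ and $\iota_0$ are empty. The set $X_{n+1}$ consists of a term $\bt\sigma$ for each $\sigma\in T_{X_n}$, and we have $\iota_{n+1}(\bt\sigma)=\bt\,T_{\iota_n}(\sigma)$. The relation $<$ on $X_{n+1}$ is characterized by
\begin{equation}\label{eq:bh}
\bt\sigma<\bt\tau\quad\Leftrightarrow\quad
\begin{cases}
\sigma<\tau\text{ and }\iota_n[\supp(\sigma)]\lef\bt\tau,\quad\text{or}\\
\tau<\sigma\text{ and }\bt\sigma\leqf\iota_n[\supp(\tau)].
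\end{cases}
\end{equation}
\end{definition}

For this to make sense, one must know at each stage that a unique relation satisfies~\eqref{eq:bh}, that this relation is a linear order, and that $\iota_n$ is an embedding. These facts are included in the next result. The maps $h_n$ in its proof are the ones that Freund uses to show minimality in~\cite[Theorem~4.4]{freund-categorical}.

\begin{theorem}\label{thm:bh}
The order $\bh(T)$ is well defined, and we have $\bh(T)\cong Y_\omega$ for every Bachmann-Howard collapse $\vartheta:T_Y\to Y$. In particular, $\bh(T)$ is a Bachmann-Howard fixed point of $T$ that embeds into every other one.
\end{theorem}
\begin{proof}
Let $\vartheta:T_Y\to Y$ be any collapse. There is one by Proposition~\ref{prop:exists}. Along with the orders $X_n$ we construct embeddings $h_n:X_n\to Y$ with range $Y_n$, such that
\begin{equation*}
h_{n+1}(\bt\sigma)=\vartheta(T_{h_n}(\sigma))\qquad\text{and}\qquad h_{n+1}\circ\iota_n=h_n.
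\end{equation*}
The map $h_0$ is empty. Assume that the construction has reached $X_n$ and $h_n$, where $\iota_{n-1}$ is known to be an embedding if $n>0$. Then the set $X_{n+1}$ and the function $\iota_n$ are defined. The first equation defines $h_{n+1}$. This is an injection with range $Y_{n+1}$, by~\eqref{eq:range} and Lemma~\ref{lem:compare}. The second equation is void for $n=0$. For $n>0$ it follows from
\begin{equation*}
h_{n+1}(\iota_n(\bt\sigma))=\vartheta(T_{h_n\circ\iota_{n-1}}(\sigma))=\vartheta(T_{h_{n-1}}(\sigma))=h_n(\bt\sigma).
\end{equation*}
Give $X_{n+1}$ the linear order that makes $h_{n+1}$ an embedding. By the second equation, $\iota_n$ is an embedding and we have
\begin{equation*}
h_{n+1}\big[\iota_n[\supp(\sigma)]\big]=\supp(T_{h_n}(\sigma)).
\end{equation*}
Hence our order satisfies \eqref{eq:bh}, by Lemma~\ref{lem:compare} for $T_{h_n}(\sigma)$ and $T_{h_n}(\tau)$. If we transfer heights along $h_{n+1}$, the last display also shows that the elements of $\iota_n[\supp(\sigma)]$ have smaller height than $\bt\sigma$. So any relation that satisfies \eqref{eq:bh} agrees with our order, by induction on the sum of the heights of the terms compared. This completes the step. In the limit, the maps $h_n$ yield $\bh(T)\cong Y_\omega$.
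\end{proof}

\section{From comprehension to well-foundedness}\label{sect:wf}

In this section we prove that (i) implies (ii) in Theorem~\ref{thm:main}. Comprehension is applied once, to turn the well-founded part of $\bh(T)$ into a set, on which the dilator can then be evaluated.

\begin{theorem}\label{thm:wf}
If $\Pi^1_1$-comprehension holds and $T$ is a dilator, then $\bh(T)$ is well-founded.
\end{theorem}
\begin{proof}
Take a collapse $\vartheta:T_Y\to Y$, so that we have $\bh(T)\cong Y_\omega$. As $Y_\omega$ is countable, $\Pi^1_1$-comprehension provides the set
\begin{equation*}
W=\{y\in Y_\omega\,|\,\text{no infinite descending sequence in $Y_\omega$ starts with $y$}\}.
\end{equation*}
This is a well-founded initial segment of $Y_\omega$. Thus $T_Y[W]\cong T_W$ is a well-order. We claim that $\vartheta(\tau)\in W$ holds for all $\tau\in T_Y[W]$. Once this is shown, induction on $n$ gives $Y_n\subseteq W$, and hence $Y_\omega=W$.

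Suppose that $\tau$ is the least counterexample to the claim. Then $\vartheta(\tau)$ lies in $Y_\omega\setminus W$, so that there are elements of $Y_\omega\setminus W$ below $\vartheta(\tau)$. Among these, let $\vartheta(\sigma)$ have least height. The elements of $\supp(\sigma)$ have smaller height, and they are below $\vartheta(\tau)$ by~(C2). So they belong to~$W$. This makes $\sigma$ another counterexample, which excludes $\sigma<\tau$. By Lemma~\ref{lem:compare} we must have $\vartheta(\sigma)\leqf\supp(\tau)$. In view of $\supp(\tau)\subseteq W$ we get $\vartheta(\sigma)\in W$, a contradiction.
\end{proof}

\section{From fixed points to leftmost branches}\label{sect:reversal}

It remains to derive $\Pi^1_1$-comprehension from statement (iii) of Theorem~\ref{thm:main}. The argument is independent of the previous two sections, and (C1) is the only property of a collapse that it uses.

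A tree over a linear order $A$ is a set of finite sequences in $A$ that is closed under initial segments. A branch is an infinite sequence all of whose finite initial segments lie in the tree. For finite or infinite sequences, we say that $s$ is to the left of $t$ and write $s\tl t$ if
\begin{equation*}
s\res m=t\res m\quad\text{and}\quad s(m)<t(m)\quad\text{for some }m<\len(s),\len(t).
\end{equation*}
A branch is leftmost if no branch is to its left. The Kleene-Brouwer order is the linear order on finite sequences in which $s\kb t$ holds if $s\tl t$ or if $s$ properly extends~$t$.

The initial segments of a branch descend in this order. Conversely, a tree over a well-order has a branch if it contains a $\kb$-descending sequence $s_0,s_1,\dots$. To recall the reason, assume that $s_k\res m$ is defined and constant for large~$k$. Then $s_k(m)$ is defined and weakly decreasing for large $k$, and hence eventually constant. By induction this applies to all $m$, and the eventual values form a branch.

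Now fix a tree $S$ over $\omega$ that has a branch. List its elements as $t_0,t_1,\dots$, without repetitions and such that each sequence comes after its proper initial segments. For instance, one can sort by the sum of the length and all entries. We then have $\len(t_i)\leq i$, and consequently
\begin{equation}\label{eq:local}
t_i\tl s\quad\Leftrightarrow\quad t_i\tl s\res i\qquad\text{whenever }i\leq\len(s).
\end{equation}
Let $1+X$ be the extension of an order $X$ by a new least element~$\bot$. The product $\omega\times(1+X)$ is ordered lexicographically, with priority for the first component. In the following, one should read $x_i$ as a proposed image of the node~$t_i$.

\begin{definition}\label{def:D}
For a linear order $X$, let $D_X$ consist of all sequences
\begin{equation*}
\sigma=\big\langle(s(0),x_0),\dots,(s(n-1),x_{n-1})\big\rangle
\end{equation*}
in $\omega\times(1+X)$ such that $s\in S$ has length $n$ and, for all $i,j<n$,
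\begin{enumerate}[label=(D\arabic*)]
\item we have $x_i\in X$ if $t_i\tl s$, and $x_i=\bot$ otherwise,
\item if $x_i,x_j\in X$ and $t_i\kb t_j$, then $x_i<x_j$.
\end{enumerate}
We equip $D_X$ with the Kleene-Brouwer order and put $\supp(\sigma)=\{x_i\,|\,i<n\}\cap X$. For an embedding $f:X\to Y$, let $D_f(\sigma)$ arise from $\sigma$ when each $x_i\in X$ is replaced by~$f(x_i)$.
\end{definition}

By~\eqref{eq:local}, the set $D_X$ is a tree. The map $D_f$ preserves (D1), (D2) and the Kleene-Brouwer order, and it depends functorially on~$f$. We clearly have $\supp(D_f(\sigma))=f[\supp(\sigma)]$, and each $\sigma\in D_X$ is itself an element of $D_{\supp(\sigma)}$. Hence $D$ is a prae-dilator. It is primitive recursive in the parameter~$S$.

\begin{lemma}\label{lem:D-dilator}
If $S$ has no leftmost branch, then $D$ is a dilator.
\end{lemma}
\begin{proof}
Suppose that $X$ is a well-order while $D_X$ is not. As $\omega\times(1+X)$ is a well-order, $D_X$ has a branch $\langle(p(i),x_i)\rangle_{i\in\omega}$. Here $p$ is a branch of $S$. By (D1) and (D2), the map $t_i\mapsto x_i$ embeds $(\{t\in S\,|\,t\tl p\},\kb)$ into~$X$. By assumption $S$ has a branch $q\tl p$. For large $m$, the nodes $q\res m$ are to the left of~$p$. Their images form an infinite descending sequence in $X$, which is impossible.
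\end{proof}

The next result is the heart of our proof.

\begin{proposition}\label{prop:embed}
The order $(S,\kb)$ embeds into every Bachmann-Howard fixed point of~$D$.
\end{proposition}
\begin{proof}
Let $\vartheta:D_X\to X$ be a collapse. We define elements $\sigma_k\in D_X$ by the recursion
\begin{equation*}
\sigma_k=\big\langle(t_k(m),x^k_m)\big\rangle_{m<\len(t_k)}\qquad\text{with}\qquad x^k_m=\begin{cases}
\vartheta(\sigma_m)&\text{if }t_m\tl t_k,\\
\bot&\text{otherwise}.
\end{cases}
\end{equation*}
Due to $\len(t_k)\leq k$, this refers to indices $m<k$ only. By induction on $k$ we show that $\sigma_k$ does lie in $D_X$ and that
\begin{equation}\label{eq:monotone}
t_i\kb t_j\quad\Rightarrow\quad\vartheta(\sigma_i)<\vartheta(\sigma_j)
\end{equation}
holds for all $i,j\leq k$. Then $t_k\mapsto\vartheta(\sigma_k)$ is the required embedding.

The sequence $\sigma_k$ satisfies (D1) by construction. It satisfies (D2) because \eqref{eq:monotone} is known for $i,j<k$. So we have $\sigma_k\in D_X$. Next we note that
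\begin{equation}\label{eq:sigma}
t_i\kb t_j\quad\Rightarrow\quad\sigma_i\kb\sigma_j
\end{equation}
holds for $i,j\leq k$. Indeed, \eqref{eq:local} shows that the entry $\sigma_i(m)$ depends only on $t_i\res(m+1)$. So if $t_i$ properly extends $t_j$, then $\sigma_i$ properly extends~$\sigma_j$. If we have $t_i\tl t_j$ with first difference at position $m$, then $\sigma_i$ and $\sigma_j$ agree below $m$, and the first components $t_i(m)<t_j(m)$ give $\sigma_i\tl\sigma_j$.

To prove \eqref{eq:monotone} we fix $j\leq k$ and use a side induction on $i\leq k$. Assume $t_i\kb t_j$. Each element of $\supp(\sigma_i)$ has the form $\vartheta(\sigma_m)$ with $m<i$ and $t_m\tl t_i$. We get $t_m\kb t_j$ by transitivity, and hence $\vartheta(\sigma_m)<\vartheta(\sigma_j)$ by the side induction hypothesis. This shows
\begin{equation*}
\supp(\sigma_i)\lef\vartheta(\sigma_j).
\end{equation*}
Together with \eqref{eq:sigma}, condition (C1) yields $\vartheta(\sigma_i)<\vartheta(\sigma_j)$.
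\end{proof}

Putting the last two results together, we obtain:

\begin{theorem}\label{thm:leftmost}
Assume that each dilator has a well-founded Bachmann-Howard fixed point. Then any tree over $\omega$ that has a branch has a leftmost branch.
\end{theorem}
\begin{proof}
If $S$ is a counterexample, then $D$ is a dilator by Lemma~\ref{lem:D-dilator}. By the assumption and Proposition~\ref{prop:embed}, the order $(S,\kb)$ embeds into a well-order. This cannot be, since $S$ has a branch.
\end{proof}

The following is known from~\cite{marcone96}. We include a proof for completeness.

\begin{lemma}\label{lem:comprehension}
If any tree over $\omega$ that has a branch has a leftmost branch, then $\Pi^1_1$-comprehension holds.
\end{lemma}
\begin{proof}
Let $\varphi(n)$ be a $\Pi^1_1$-formula, possibly with parameters. The Kleene normal form theorem, which needs only arithmetical comprehension (see~\cite[Lemma~V.1.4]{simpson09}), yields a sequence of trees $S_n$ over $\omega$ such that $\varphi(n)$ holds precisely if $S_n$ has no branch. Let $S_n^+$ be the tree that consists of the sequences $\langle0\rangle^\frown s$ with $s\in S_n$ and of all sequences $\langle1,\dots,1\rangle$, including the empty one.

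We interleave these trees by means of the Cantor pairing function $\pi:\omega^2\to\omega$, which is bijective and increasing in each argument. The $n$-th column of a finite or infinite sequence $s$ is given by $(s)_n(m)=s(\pi(n,m))$, for all $m$ with $\pi(n,m)<\len(s)$. Put
\begin{equation*}
S=\{s\in\omega^{<\omega}\,|\,(s)_n\in S_n^+\text{ for all }n\}.
\end{equation*}
An infinite sequence $p$ is a branch of the tree $S$ precisely if each $(p)_n$ is a branch of~$S_n^+$. The constant sequence with value $1$ is an example. So $S$ has a leftmost branch~$p$.

If we have $(p)_n(0)=0$, then $S_n$ has a branch. Conversely, let $q$ be a branch of~$S_n$. If we had $(p)_n(0)=1$, we could replace the $n$-th column of $p$ by $\langle0\rangle^\frown q$, to get a branch of $S$ to the left of~$p$. Therefore $\{n\in\omega\,|\,\varphi(n)\}$ is the set $\{n\in\omega\,|\,(p)_n(0)=1\}$.
\end{proof}

All parts of the theorem from the introduction are now in place:

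\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (i) implies (ii) by Theorem~\ref{thm:wf}. Statement (ii) implies (iii) because $\bh(T)$ is a Bachmann-Howard fixed point of $T$, by Theorem~\ref{thm:bh}. Finally, (iii) implies (i) by Theorem~\ref{thm:leftmost} and Lemma~\ref{lem:comprehension}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aczel}
P.~Aczel, \emph{Normal functors on linear orderings} (abstract), Journal of Symbolic Logic \textbf{32} (1967), 430.

\bibitem{AFW}
J.~P.~Aguilera, A.~Freund and A.~Weiermann, \emph{Induction on dilators and Bachmann-Howard fixed points}, 2024, arXiv:2412.13051.

\bibitem{APW}
J.~P.~Aguilera, F.~Pakhomov and A.~Weiermann, \emph{Functorial fast-growing hierarchies}, 2022, arXiv:2201.04536.

\bibitem{freund-equivalence}
A.~Freund, \emph{$\Pi^1_1$-comprehension as a well-ordering principle}, Advances in Mathematics \textbf{355} (2019), article no.~106767, arXiv:1809.06759.

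\bibitem{freund-categorical}
A.~Freund, \emph{A categorical construction of Bachmann-Howard fixed points}, Bulletin of the London Mathematical Society \textbf{51} (2019), 801--814, arXiv:1809.06769.

\bibitem{freund-computable}
A.~Freund, \emph{Computable aspects of the Bachmann-Howard principle}, Journal of Mathematical Logic \textbf{20} (2020), arXiv:1809.06774.

\bibitem{freund-single}
A.~Freund, \emph{How strong are single fixed points of normal functions?}, Journal of Symbolic Logic \textbf{85} (2020), arXiv:1906.00645.

\bibitem{FR-derivatives}
A.~Freund and M.~Rathjen, \emph{Derivatives of normal functions in reverse mathematics}, Annals of Pure and Applied Logic \textbf{172} (2021), arXiv:1904.04630.

\bibitem{FR-iterated}
A.~Freund and M.~Rathjen, \emph{Well ordering principles for iterated $\Pi^1_1$-comprehension}, Selecta Mathematica \textbf{29} (2023), article no.~76, arXiv:2112.08005.

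\bibitem{girard-pi2}
J.-Y.~Girard, \emph{$\Pi^1_2$-logic, part 1: Dilators}, Annals of Mathematical Logic \textbf{21} (1981), 75--219.

\bibitem{girard87}
J.-Y.~Girard, \emph{Proof theory and logical complexity, volume 1}, Bibliopolis, Napoli, 1987.

\bibitem{girard-part2}
J.-Y.~Girard, \emph{Proof theory and logical complexity, volume 2}, unpublished manuscript.

\bibitem{marcone96}
A.~Marcone, \emph{On the logical strength of Nash-Williams' theorem on transfinite sequences}, Logic: From Foundations to Applications (W.~Hodges et al., eds.), Oxford University Press, 1996, pp.~327--351.

\bibitem{rathjen92}
M.~Rathjen, \emph{A proof-theoretic characterization of the primitive recursive set functions}, Journal of Symbolic Logic \textbf{57} (1992), 954--969.

\bibitem{simpson09}
S.~G.~Simpson, \emph{Subsystems of second order arithmetic}, second edition, Perspectives in Logic, Cambridge University Press, 2009.

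\end{thebibliography}

\end{document}
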